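\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{nota}[teo]{Remark}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dist}{\mathrm{dist}}
\DeclareMathOperator{\co}{\mathsf{co}}
\DeclareMathOperator{\rank}{rank}

\title{Sharp Finiteness Constants\\ for Approximations and Interpolations\\
of Sampled Functions in Euclidean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finiteness principle says that the least seminorm of a smooth function fitting samples on an
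arbitrary subset of $\R^n$ is determined, up to a constant factor, by the subsets of at most $k$
samples. We find the limit of the best factor as $k\to\infty$. For $C^{m,\alpha}(\R^n)$ with
$0<\alpha<1$ the limit is $1$, in every order and dimension, and also for noisy samples. For
$C^{1,1}(\R^n)$ the limit is exactly $(1+\sqrt{4n-3})/2$, and the corresponding interpolant is a
compensated convex transform.
\end{abstract}

\medskip
{\footnotesize {\bf 2020 Mathematics Subject Classification}: 41A05, 41A44, 26B35, 52A35, 58C25}

\section{Introduction}

In this paper we determine how accurately the smoothness of a sampled function can be read off from
a bounded number of its samples. The sample set $K\subset\R^n$ is arbitrary. It may consist of
scattered points, of contour lines, or of the undamaged part of an image.

\medskip
\noindent Our starting point is the work of Zhang, Crooks and Orlando \cite{ZCO16}. Their tools are
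the lower compensated convex transform of \cite{Zha08},
\begin{equation}\label{Eq.Cl}
 C^l_\lambda(g)(x)=\co[g+\lambda|\cdot|^2](x)-\lambda|x|^2,
\end{equation}
where $\co$ denotes the convex envelope, and its upper counterpart. From these they build Lipschitz
interpolations and $C^{1,1}$ approximations, with error estimates that are free of the dimension.
The bound on the second derivatives of their smooth approximation is set by the chosen scales. This
leaves the question of how small the second derivatives of an interpolant can be, and of how to tell
from the samples. We first fix the quantities involved.

\medskip
\noindent For an integer $m\ge1$ and $0<\alpha\le1$, let $C^{m,\alpha}(\R^n)$ be the space of $C^m$
functions with finite seminorm
\[
 \|F\|=\sup_{x\ne y}\frac{|D^mF(x)-D^mF(y)|}{|x-y|^\alpha}.
\]
Any fixed norm may be used in the numerator, except that for $m=\alpha=1$ we use the Euclidean norm.
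In that case $\|F\|$ is the Lipschitz constant of the gradient.

\begin{defi}\label{Def.Trace}
Let $K\subset\R^n$ and $f:K\to\R$, and let $\tau:K\to[0,\infty)$ be a tolerance. We say that $F$ is
an {\bf $M$-fit} of $f$ on $S\subset K$ if $\|F\|\le M$ and $|F-f|\le M\tau$ on $S$. Set
\[
 \|f\|_S=\inf\{M:\ f\text{ has an $M$-fit on }S\},\qquad
 \|f\|_{K,k}=\sup\{\|f\|_S:\ S\subset K,\ \#S\le k\}.
\]
Interpolation is the case $\tau=0$. In that case the {\bf finiteness constant}
$\gamma_k(C^{m,\alpha}(\R^n))$ is the least $\gamma\in[1,\infty]$ such that
$\|f\|_K\le\gamma\|f\|_{K,k}$ for all $K$ and $f$.
\end{defi}

\noindent The constant $\gamma_k$ is non-increasing in $k$. Our main results are
\begin{equation}\label{Eq.Main1}
 \lim_{k\to\infty}\gamma_k\big(C^{m,\alpha}(\R^n)\big)=1
 \qquad\text{for all } m,n\ge1 \text{ and } 0<\alpha<1,
\end{equation}
and
\begin{equation}\label{Eq.Main2}
 \lim_{k\to\infty}\gamma_k\big(C^{1,1}(\R^n)\big)=L_n:=\frac{1+\sqrt{4n-3}}{2}
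 \qquad\text{for all } n\ge1 .
\end{equation}
Thus for non-integer smoothness, tests on boundedly many samples recover the optimal seminorm to any
prescribed accuracy. For $C^{1,1}$ they miss it by the golden ratio in the plane, by the factor $2$
in space, and by about $\sqrt n$ in high dimensions.

\medskip
\noindent We now describe earlier work. If the gradient is sampled along with the values, then pairs
of points determine the least $C^{1,1}$ seminorm exactly, by theorems of Wells \cite{Wel73} and
Le~Gruyer \cite{LeG09}. Azagra, Le~Gruyer and Mudarra \cite{ALM18} showed that an optimal
interpolant then has the form \eqref{Eq.Cl}. For whole jets prescribed on a finite set, Fefferman
\cite{Fef10} proved that subsets of bounded size determine the least $C^m$ norm up to a factor
$1+\epsilon$.

\medskip
\noindent The problem is harder when only values are sampled. The statement that $\gamma_k<\infty$
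for some $k$ is the finiteness principle. It is due to Whitney \cite{Whi34} on the line, to Brudnyi
and Shvartsman \cite{BS01} for $m=1$, and to Fefferman \cite{Fef05a,Fef05b} in general. The
constants in the general proof are very large. For $C^{m,1}$, Carruth, Frei-Pearson and Israel
\cite{CFI22} reduced them to an exponential of a power of the dimension of the jet space. They left
the optimal dependence open and noted how little is known about lower bounds. The conjecture that
the constant can be brought arbitrarily close to $1$ was refuted by Fefferman and Klartag
\cite{FK09} in $C^2(\R^2)$. By \eqref{Eq.Main1}, the same conjecture is true at every non-integer
order of smoothness, and \eqref{Eq.Main2} measures its failure at order two in every dimension.

\medskip
\noindent Both upper bounds come from one construction. To each cube of a random grid with widely
spaced generations we attach a function of seminorm almost $1$, in such a way that each function
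nearly agrees with that of the parent cube. For $\alpha<1$ distant scales hardly interact, so we can
take each band of frequencies from the appropriate cube. For $C^{1,1}$ the scales do interact. There
we take each component of the gradient from the scale at which the samples cease to determine it.
These components are orthogonal, and at most $n-1$ of them come from scales larger than the distance
between two given samples. This leads to the equation $L_n^2=L_n+n-1$.

\medskip
\noindent Several ingredients are borrowed. The convex sets of admissible jets and the use of
Helly's theorem come from \cite{Fef05a,Fef05b}, and we use Fefferman's theorem itself to control
error terms. The idea that these sets change shape at boundedly many scales is central in
\cite{CFIK20}. Averaging over random partitions was used for extension problems by Lee and Naor
\cite{LN05} and by Chang \cite{Cha17}. An almost isometric separation of scales in H\"older spaces
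appears in Kalton's work \cite{Kal04}. Our lower bound develops the mechanism of \cite{FK09}, where
fine data along a line compete with a sparsely prescribed normal derivative. We do not determine the
limit of $\gamma_k$ for $C^{m,1}$ with $m\ge2$, and we make no claim of linearity or of Hausdorff
stability for our interpolants.

\medskip
\noindent The paper is arranged as follows. Section~\ref{Sec.Nots} fixes notation and states the
results that we quote. Section~\ref{Sec.Hol} introduces the family of local fits and states the
theorem for H\"older spaces. Section~\ref{Sec.C11} states the upper and lower bounds for $C^{1,1}$.
The proofs are collected in Section~\ref{Sec.Prfs}.

\section{Notation and Preliminaries}\label{Sec.Nots}

Put $s=m+\alpha$. The letters $C,c$ and the notation $O(\cdot)$ involve constants that depend only
on $m,n,\alpha$ and the norm used for $D^mF$. A \emph{dyadic} number is an integer power of $2$. Let
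$\cP$ be the space of polynomials of degree at most $m$, let $N_0=\dim\cP$, and let $J_xF\in\cP$ be
the Taylor polynomial of $F$ at $x$. We write
\[
 |P|_{x,r}=\max_{|\beta|\le m}r^{|\beta|-s}|\partial^\beta P(x)|,\qquad
 \cB(x,r)=\{P\in\cP:\ |P|_{x,r}\le1\}.
\]
The definition and Taylor's theorem give
\begin{align}
 |P|_{x,R}&\le (r/R)^\alpha|P|_{x,r} &&\text{if } r\le R,\label{Eq.Scale}\\
 |J_xH|_{x,r}&\le C\big(|J_yH|_{y,r}+\|H\|\big)&&\text{if } |x-y|\le 3\sqrt n\,r.\label{Eq.Taylor}
\end{align}

\noindent On $\R\times\R^n$ we use the norm $\cN(a,b)=|a|+\sqrt{a^2+|b|^2}$. For $L>0$,
\begin{equation}\label{Eq.N}
 \cN(a,b)\le L\quad\Longleftrightarrow\quad |b|^2+2L|a|\le L^2 .
\end{equation}

\begin{prop}[\cite{Wel73,LeG09,ALM18}]\label{Prp.Wells}
Let $m=\alpha=1$, $K\subset\R^n$, $f:K\to\R$, $G:K\to\R^n$ and $L>0$. For distinct $x,y\in K$ put
\begin{equation}\label{Eq.ab}
 a=\frac{2(f(x)-f(y))+(G(x)+G(y))\cdot(y-x)}{|x-y|^2},\qquad b=\frac{G(x)-G(y)}{|x-y|}.
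\end{equation}
There is $F$ with $\|F\|\le L$ and with $F=f$, $DF=G$ on $K$ if and only if $\cN(a,b)\le L$ for all
such pairs. In that case one may take $F=C^l_\lambda(g)$, where $\lambda=L/2$ and
\begin{equation}\label{Eq.Parab}
 g(x)=\inf_{y\in K}\big\{f(y)+G(y)\cdot(x-y)+\lambda|x-y|^2\big\}.
\end{equation}
\end{prop}

\begin{defi}
Let $E$ be finite, let $f$ and $\tau$ be given on $E$, and let $x\in E$. The set $\Gamma_k(x,M)$
consists of those $P\in\cP$ such that, on every $S\subset E$ with $\#S\le k$, the function $f$ has
an $M$-fit $F$ with $J_xF=P$. We also put
\[
 \sigma(x)=\{J_xH:\ \|H\|\le1,\ |H|\le\tau\text{ on }E\}.
\]
\end{defi}

\noindent These sets are convex, $\sigma(x)$ is symmetric, and
\begin{equation}\label{Eq.Add}
 \Gamma_k(x,M)+\eta\,\sigma(x)\subset\Gamma_k(x,M+\eta).
\end{equation}
Helly's theorem in $\cP$ shows that
\begin{equation}\label{Eq.Nonempty}
 \|f\|_{E,(N_0+1)k}<M\quad\Longrightarrow\quad\Gamma_k(x,M)\ne\emptyset .
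\end{equation}

\begin{prop}[Fefferman \cite{Fef05b}]\label{Prp.Fef}
There are constants $k_0,C_0$ such that the following hold for every finite $E$.
\begin{itemize}
\item[(i)] If $P\in\Gamma_{k_0}(x,M)$, then $f$ has a $C_0M$-fit $F$ on $E$ with $J_xF=P$.
\item[(ii)] $\|f\|_E\le C_0\|f\|_{E,k_0}$.
\end{itemize}
\end{prop}

\noindent Part (i) is the main theorem of \cite{Fef05b} for the Whitney convex sets $\{0\}$ at $x$
and $\{P:|P(y)|\le\tau(y)\}$ at the other points $y\in E$. That theorem uses the inhomogeneous norm.
To apply it, subtract $P$, dilate so that $E\subset B(x;1)$, and multiply the local fits by a fixed
cutoff function. Part (ii) follows from (i) and \eqref{Eq.Nonempty} after enlarging $k_0$. Applying
(i) to the zero function we also obtain
\begin{equation}\label{Eq.Diff}
 \Gamma_{k_0}(x,2)-\Gamma_{k_0}(x,2)\subset 4C_0\,\sigma(x).
\end{equation}

\begin{nota}\label{Rmk.Finite}
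For every $K$ we have $\|f\|_K=\sup\{\|f\|_E:\ E\subset K\text{ finite}\}$, and if this number is
finite then the infimum defining $\|f\|_K$ is attained. Indeed, choose a finite $E_0\subset K$ such
that every polynomial in $\cP$ vanishing on $E_0$ vanishes on $K$. Nearly optimal fits on finite sets
$E\supset E_0$ are uniformly bounded on $E_0$. After subtracting polynomials that vanish on $K$,
their jets at the origin are bounded. By the Arzel\`a--Ascoli theorem, a subnet converges in
$C^m_{\rm loc}$ to the required fit. By this remark and scaling, it suffices to prove our upper
bounds for finite sets $E\subset[0,1]^n$ with $\|f\|_{E,k}<1$.
\end{nota}

\section{Approximations and Interpolations in H\"older Spaces}\label{Sec.Hol}

In this section we describe the local fits used in both upper bounds, and then state the result for
$\alpha<1$. Up to and including Proposition~\ref{Prp.Tree} we allow $0<\alpha\le1$.

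\begin{defi}\label{Def.Grid}
Fix an integer $T\ge2$. Choose $\theta\in\{1,\dots,T\}$ and $\zeta\in[0,1)^n$ uniformly and
independently. Put $R_i=2^{-\theta-(i-1)T}$ for $i\ge1$, and $\cR=\{R_i:i\ge1\}$. The {\bf cells} of
generation $i\ge1$ are the cubes $\zeta+R_i(z+[0,1)^n)$, $z\in\mathbb Z^n$. The only cell of
generation $0$ is the {\bf root} $Q_0=\R^n$, to which we assign the side $R_0=1$.

The side of a cell $Q$ is denoted by $R_Q$, and its parent by $Q^+$. We write $Q(x,r)$ for the
smallest cell of side at least $r$ that contains $x$, with $Q(x,r)=Q_0$ whenever $r>R_1$.
\end{defi}

\begin{lema}\label{Lem.Grid}
Let $x\in\R^n$.
\begin{itemize}
\item[(i)] A given dyadic $\rho$ belongs to $\cR$ with probability at most $1/T$. The probability
that $\rho\in\cR$ and that $\bar B(x;t)$ meets two cells of side $\rho$ is at most $2nt/(T\rho)$.
\item[(ii)] Let $0<r\le r'$. Outside an event of probability at most $C(1+\log(r'/r))/T$, the cell
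$Q(y,t)$ is the same for all $y\in\bar B(x;2r')$ and all $t\in[r,r']$.
\end{itemize}
\end{lema}

\noindent The next lemma passes from an admissible jet at one point to admissible jets at several
points. It decreases $k$ but leaves $M$ unchanged.

\begin{lema}\label{Lem.Helly}
Let $X\subset E$ with $\#X\le N$, and let $P\in\Gamma_{(NN_0+1)k}(x,M)$. Then there is $F$ with
$\|F\|\le M$, $J_xF=P$, and $J_yF\in\Gamma_k(y,M)$ for every $y\in X$.
\end{lema}

\noindent We cannot afford to decrease $k$ at every generation. The following lemma will bound the
number of generations at which we have to do so.

\begin{lema}\label{Lem.Count}
Let $\sigma\subset\cP$ be symmetric and convex, and let $0<\eta\le1/2$. Suppose that
$\rho_0,\dots,\rho_{h-1}>0$ satisfy
\[
 \rho_{i+1}\le\rho_i/2,\qquad
 \sigma\cap\cB(x,\rho_i)\not\subset\eta\big(\sigma+\cB(x,\rho_{i+1})\big)
 \qquad(0\le i\le h-2).
\]
Then $h\le C\log(1/\eta)$.
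\end{lema}

\begin{prop}\label{Prp.Tree}
There is $k(T)\le\exp(CT\log T)$ with the following property. Let $E\subset[0,1]^n$ be finite and
non-empty, let $\|f\|_{E,k(T)}<1$, and put $M=1+1/T$. Then one can attach to every cell $Q$ a
function $F_Q$ such that
\begin{itemize}
\item[(i)] $\|F_Q\|\le M$;
\item[(ii)] $|J_x(F_Q-F_{Q^+})|_{x,R_Q}\le C$ whenever $Q\ne Q_0$ and $x\in E\cap Q$;
\item[(iii)] $J_xF_Q\in\Gamma_{k_0}(x,M)$ whenever $E\cap Q=\{x\}$.
\end{itemize}
The constant in {\rm(ii)} does not depend on $T$.
\end{prop}

\noindent We can now state the first main result, which contains \eqref{Eq.Main1}.

\begin{teo}\label{Thm.Hol}
Let $m,n\ge1$, $0<\alpha<1$ and $0<\epsilon\le1/2$. There is
$k\le\exp(C\epsilon^{-1}\log(1/\epsilon))$ such that, for every $K\subset\R^n$, every $f:K\to\R$ and
every tolerance $\tau:K\to[0,\infty)$,
\[
 \|f\|_{K,k}\le\|f\|_K\le(1+\epsilon)\|f\|_{K,k}.
\]
\end{teo}

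\section{$C^{1,1}$ Interpolations and the Sharp Constant}\label{Sec.C11}

In this section $m=\alpha=1$ and $\tau=0$. We begin by measuring how far the samples determine the
gradient. Let $E\subset[0,1]^n$ be a finite set with affine hull $\R^n$. For $x\in E$ put
\[
 \Sigma(x)=\{DH(x):\ \|H\|\le1,\ H=0\text{ on }E\}.
\]
For $x,y\in E$ we have
\begin{equation}\label{Eq.Sigma}
 \Sigma(y)\subset\Sigma(x)+\bar B(0;|x-y|),\qquad
 |w\cdot(y-x)|\le\tfrac12|y-x|^2\quad\text{for } w\in\Sigma(x).
\end{equation}
The set $\Sigma(x)$ is symmetric and convex. It is compact by \eqref{Eq.Sigma} and the
Arzel\`a--Ascoli theorem, and it has non-empty interior because $E$ is finite. By John's theorem it
contains a centred ellipsoid, with orthonormal axes $e_l(x)$ and semi-axes $r_l(x)>0$, such that
\begin{equation}\label{Eq.John}
 |w\cdot e_l(x)|\le\sqrt n\,r_l(x)\qquad\text{for } w\in\Sigma(x),\ 1\le l\le n .
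\end{equation}
Let $\Pi(x,R)$ be the orthogonal projection onto the span of those $e_l(x)$ with $r_l(x)>R$. These
are the directions in which the gradient is free at scale $R$. Finally, let
\begin{equation}\label{Eq.mu}
 \mu(x,R)=\sum_{l=1}^n\min\Big\{\frac{r_l(x)}R,\frac R{r_l(x)}\Big\},
 \qquad\text{so that}\qquad \sum_{\rho\ \rm dyadic}\mu(x,\rho)\le4n .
\end{equation}

\begin{lema}\label{Lem.Proj}
If $x,y\in E$ and $|x-y|\le\sqrt n\,R$, then, in operator norm,
\begin{equation}\label{Eq.Proj}
 |\Pi(x,R)-\Pi(y,R)|\le C\big(\mu(x,R)+\mu(y,R)\big).
\end{equation}
Moreover, for each cell $Q\neq Q_0$ of side $R$ there are linear maps $\Lambda_Q(x)$ on $\R^n$,
$x\in E\cap Q$, such that for all $x,y\in E\cap Q$ and $v\in\R^n$,
\begin{itemize}
\item[(i)] $\Lambda_Q(x)v\in R^{-1}|v|\,\mu(x,R)\,\Sigma(x)$;
\item[(ii)] $|\Lambda_Q(x)-\Lambda_Q(y)|\le R^{-1}|x-y|\,\mu(x,R)$;
\item[(iii)] $|\Lambda_Q(x)-\Pi(x,R)|\le C\mu(x,R)$.
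\end{itemize}
\end{lema}

\noindent The upper bound improves if every sample has close neighbours in several independent
directions.

\begin{defi}
Let $1\le q\le n$ and $\kappa\ge1$. A finite set $E$ with at least two points is
{\bf $(q,\kappa)$-spread} if for every $x\in E$, with $\delta=\dist(x;E\setminus\{x\})$, there are
$y_1,\dots,y_q\in E\cap\bar B(x;\kappa\delta)$ such that
$|\sum_it_i(y_i-x)|\ge\delta|t|/\kappa$ for all $t\in\R^q$.
\end{defi}

\noindent Every finite set with at least two points is $(1,1)$-spread.

\begin{teo}\label{Thm.Up}
Let $0<\epsilon\le1/2$. There is $k\le\exp(C\epsilon^{-1}\log(1/\epsilon))$ with the following
properties.
\begin{itemize}
\item[(i)] For every $K\subset\R^n$ and every $f:K\to\R$,
\[
 \|f\|_K\le(L_n+\epsilon)\|f\|_{K,k}.
\]
\item[(ii)] If $K$ is finite and $(q,\kappa)$-spread, and $C$ is also allowed to depend on $\kappa$,
then $L_n$ may be replaced by $L_{n-q+1}$. For $q=n$ the constant is $1+\epsilon$.
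\end{itemize}
\end{teo}

\noindent No choice of $k$ gives a constant below $L_n$. Together with Theorem~\ref{Thm.Up}, this
proves \eqref{Eq.Main2}.

\begin{teo}\label{Thm.Low}
For all $n,k\ge1$ and $\epsilon>0$ there are a finite set $K\subset\R^n$ and $f:K\to\R$ with
\[
 \|f\|_{K,k}\le1+\epsilon\qquad\text{and}\qquad\|f\|_K\ge L_n-\epsilon .
\]
\end{teo}

\noindent In terms of compensated convex transforms, the two theorems identify the scale $\lambda$
that can be certified by testing boundedly many samples.

\begin{coro}\label{Cor.CC}
Let $k$ be as in Theorem~\ref{Thm.Up}{\rm(i)}, let $L>0$, and suppose that $\|f\|_{K,k}\le L$. Put
$\lambda=(L_n+\epsilon)L/2$. Then there is $G:K\to\R^n$ such that, with $g$ given by
\eqref{Eq.Parab}, the transform $C^l_\lambda(g)$ interpolates $f$ and has a $2\lambda$-Lipschitz
gradient. This fails for every $k$ if $L_n+\epsilon$ is replaced by a number less than $L_n$.
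\end{coro}

\begin{nota}
On a finite set, mollifying an interpolant and correcting its values by fixed bump functions
increases $\|F\|$ by arbitrarily little. So \eqref{Eq.Main2} is also the sharp constant for
interpolating finite data by $C^2$ or $C^\infty$ functions, when these are measured by the supremum
of the operator norm of the Hessian.
\end{nota}

\section{Proofs of the Main Results}\label{Sec.Prfs}

{\bf Proof of Lemma \ref{Lem.Grid}:}
At most one value of $\theta$ puts $\rho$ in $\cR$. For this value, the grid of side $\rho$ is
uniformly translated, so each of its $n$ families of parallel hyperplanes meets $\bar B(x;t)$ with
probability at most $2t/\rho$. This proves (i). The conclusion of (ii) holds unless $\cR$ meets
$[r,r']$, or $\bar B(x;2r')$ meets two cells of some side $\rho>r'$. Now sum the bounds in (i) over
dyadic $\rho$.\hfill\qed

\bigskip
\noindent{\bf Proof of Lemma \ref{Lem.Helly}:}
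For $S\subset E$ with $\#S\le k$ consider the convex set
\[
 \big\{(J_yF)_{y\in X}:\ F\text{ is an $M$-fit of $f$ on $S$ and } J_xF=P\big\}\subset\cP^X .
\]
By hypothesis any $NN_0+1$ of these finitely many sets intersect. By Helly's theorem they have a
common point $(P_y)_{y\in X}$, and then $P_y\in\Gamma_k(y,M)$ for each $y$. Any $F$ realising this
point for $S=\emptyset$ has the required properties.\hfill\qed

\bigskip
\noindent{\bf Proof of Lemma \ref{Lem.Count}:}
Choose $P_i\in\sigma\cap\cB(x,\rho_i)$ outside $\eta(\sigma+\cB(x,\rho_{i+1}))$. Put
$\delta=\eta/N_0$, and let $t$ be the least integer with $2^{-\alpha(t-1)}\le\delta^{N_0+1}$. Then
$t\le C\log(1/\eta)$.

Suppose that $h-2\ge N_0t$. There is a non-trivial relation $\sum_{j=0}^{N_0}c_jP_{jt}=0$. Choose
$l$ maximising $|c_l|\delta^l$, and solve the relation for $P_{lt}$. For $j<l$ we have
$|c_j/c_l|\le\delta$, so these terms add up to an element of $\eta\sigma$. For $j>l$ we have
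$|c_j/c_l|\le\delta^{-N_0}$, while \eqref{Eq.Scale} gives
$P_{jt}\in\delta^{N_0+1}\cB(x,\rho_{lt+1})$. So these terms add up to an element of
$\eta\cB(x,\rho_{lt+1})$. This contradicts the choice of $P_{lt}$. Hence $h\le N_0t+1$.\hfill\qed

\bigskip
\noindent{\bf Proof of Proposition \ref{Prp.Tree}:}
For cells that miss $E$ we put $F_Q=F_{Q^+}$. From now on we consider only cells that meet $E$. Each
has at most $N=(2^T+1)^n$ such children, and $E\cap Q$ has diameter at most $\sqrt nR_Q$. Let
$0<\eta\le1/2$ be a number to be chosen below.

\medskip
\noindent{\it Step 1: stopping cells.} We classify the cells and choose points $x_Q\in E\cap Q$,
working down from the root. The root is a \emph{stopping} cell. For $Q\ne Q_0$, let $Q^*$ be the
smallest stopping cell that strictly contains $Q$. We call $Q$ \emph{quiet} if some $x\in E\cap Q$
satisfies
\begin{equation}\label{Eq.Quiet}
 \sigma(x)\cap\cB(x,R_{Q^*})\subset\eta\big(\sigma(x)+\cB(x,R_Q)\big),
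\end{equation}
and we then take $x_Q$ to be such a point. Otherwise $Q$ is a stopping cell. For stopping cells
$x_Q$ is arbitrary.

By Lemma~\ref{Lem.Count} there is an integer $h\le C\log(1/\eta)$ such that no point of $E$ lies in
more than $h$ stopping cells. Let $\nu(Q)$ be the number of stopping cells that strictly contain $Q$,
and put
\[
 l(Q)=\begin{cases}2(h-\nu(Q))&\text{if $Q$ is stopping},\\
                   2(h-\nu(Q))+1&\text{if $Q$ is quiet}.\end{cases}
\]
Then $l(Q)\ge1$ for all $Q$. If $Q\ne Q_0$ is stopping, then $l(Q)\le l(Q^+)-1$ and
$\nu(Q)\ge\nu(Q^+)$. If $Q$ is quiet, then $l(Q)=l(Q^*)-1$ and $\nu(Q)=\nu(Q^*)+1$.

Define $k_l=(NN_0+1)^lk_0$ and $M_\nu=1+C_1\eta\nu$. Here $C_1$ is the constant in \eqref{Eq.C1}
below, which is independent of $T$ and $\eta$. Taking $\eta=cT^{-2}$ with $c$ small, we have
$C_1\eta h\le1/T$ and $h\le C\log T$. Thus $M_\nu\le M\le2$ for $\nu\le h$, and
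$k(T):=(N_0+1)k_{2h}\le\exp(CT\log T)$.

\medskip
\noindent{\it Step 2: the induction.} We shall construct jets $P_Q$ such that
\begin{equation}\label{Eq.Ind}
 P_Q\in\Gamma_{k_{l(Q)}}(x_Q,M_{\nu(Q)}),\qquad
 |P_Q-J_{x_Q}F_{Q^+}|_{x_Q,R_Q}\le1\quad\text{if }Q\ne Q_0 .
\end{equation}
Once $P_Q$ is known, Lemma~\ref{Lem.Helly} provides $F_Q$ with $\|F_Q\|\le M_{\nu(Q)}$,
$J_{x_Q}F_Q=P_Q$, and
\begin{equation}\label{Eq.Child}
 J_{x_{Q'}}F_Q\in\Gamma_{k_{l(Q)-1}}(x_{Q'},M_{\nu(Q)})\qquad\text{for every child $Q'$ of $Q$}.
\end{equation}
The jet $P_{Q_0}$ exists by \eqref{Eq.Nonempty}. If $Q\neq Q_0$ is stopping, we take
$P_Q=J_{x_Q}F_{Q^+}$. Then \eqref{Eq.Ind} follows from \eqref{Eq.Child} for $Q^+$.

Now let $Q$ be quiet, and write $x=x_Q$ and $P=J_xF_{Q^+}$. Lemma~\ref{Lem.Helly}, applied to
$P_{Q^*}$ with $X=\{x\}$, gives a function $F'$ with
\[
 \|F'\|\le2,\qquad J_{x_{Q^*}}F'=P_{Q^*},\qquad
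 P':=J_xF'\in\Gamma_{k_{l(Q)}}(x,M_{\nu(Q)-1}).
\]
We have
\[
 P-P'=J_x(F_{Q^*}-F')+\sum_{Q^+\subset Q'\subsetneq Q^*}J_x(F_{Q'}-F_{(Q')^+}).
\]
In the norm $|\cdot|_{x,R_{Q^*}}$, the first term is at most $C$ by \eqref{Eq.Taylor}. The term
indexed by $Q'$ is at most $C(R_{Q'}/R_{Q^*})^\alpha$, by \eqref{Eq.Ind}, \eqref{Eq.Taylor} and
\eqref{Eq.Scale}. These bounds sum to at most $C$. Also $P,P'\in\Gamma_{k_0}(x,2)$, so
\eqref{Eq.Diff} applies. Hence
\begin{equation}\label{Eq.C1}
 P-P'\in C_1\big(\sigma(x)\cap\cB(x,R_{Q^*})\big).
\end{equation}
By \eqref{Eq.Quiet} we may write $P-P'=U+V$, with $U\in C_1\eta\,\sigma(x)$ and
$|V|_{x,R_Q}\le C_1\eta\le1$. Put $P_Q=P'+U$. Then \eqref{Eq.Ind} holds by \eqref{Eq.Add}. This
completes the induction.

Properties (i) and (iii) are now immediate, and (ii) follows from \eqref{Eq.Ind} and
\eqref{Eq.Taylor}.\hfill\qed

\begin{nota}
The choices above, and those in Lemma~\ref{Lem.Proj}, involve only $\theta$ and the partitions of
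$E$ induced by the successive generations. There are finitely many possibilities for these, and we
fix one set of choices for each. The random objects used below are therefore measurable. By
Proposition~\ref{Prp.Fef}{\rm(ii)}, we may also fix a non-random $C_0$-fit $F^0$ of $f$ on $E$.
\end{nota}

\noindent{\bf Proof of Theorem \ref{Thm.Hol}:}
By Remark~\ref{Rmk.Finite} it is enough to show that $\|f\|_E\le1+C/T$ under the hypotheses of
Proposition~\ref{Prp.Tree}, and then to take $T$ of order $1/\epsilon$.

\medskip
\noindent{\it Step 1: gluing the local fits.} Choose $\varphi\in C_c^\infty(B(0;1))$ with
$\varphi*P=P$ for all $P\in\cP$. Let $A_r$ be convolution with $r^{-n}\varphi(\cdot/r)$, and put
$\Delta_r=A_{r/2}-A_r$ and $U_r=A_{r/2}+A_r$. Then $U_r\Delta_r=A_{r/2}^2-A_r^2$. In this proof all
sums over $r$ run over the dyadic numbers $r\le1$. Taylor's theorem gives, for
$H\in C^{m,\alpha}(\R^n)$,
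\begin{equation}\label{Eq.LP}
 \sup|\Delta_rH|+\sup|A_r^2H-H|\le Cr^s\|H\|,\qquad \sup|D^{m+1}A_1^2H|\le C\|H\|.
\end{equation}
In particular $H=A_1^2H+\sum_rU_r\Delta_rH$. For smooth $g$ write
$[g]_r=\max_{|\beta|\le m+1}r^{|\beta|-s}\sup|\partial^\beta g|$. Then
$[U_r\psi]_r\le Cr^{-s}\sup|\psi|$ for bounded measurable $\psi$. With $d=|x-y|$ we also have
\begin{equation}\label{Eq.Block}
 |D^mg(x)-D^mg(y)|\le C[g]_r\,d^\alpha\,\omega(r/d),\qquad
 \omega(t):=\min\{t^\alpha,t^{\alpha-1}\}.
\end{equation}
Since $0<\alpha<1$, the function $\omega$ decays like a power at both $0$ and $\infty$. Hence
\begin{equation}\label{Eq.Sum}
 \Big\|\sum_rg_r\Big\|\le C\sup_r\,[g_r]_r ,
\end{equation}
and when the right side is finite the series converges uniformly with its derivatives up to order
$m$.

Define the random function $\Phi$ and its mean $F$ by
\[
 \psi_r(y)=(\Delta_rF_{Q(y,r)})(y),\qquad
 \Phi=A_1^2F_{Q_0}+\sum_rU_r\psi_r,\qquad F=\Ex\,\Phi .
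\]
By \eqref{Eq.LP} and \eqref{Eq.Sum}, we always have $\|\Phi\|\le C$.

\medskip
\noindent{\it Step 2: the seminorm of $F$.} Fix $x\ne y$, and let $d=|x-y|$ and $Q=Q(x,d)$. Then
\[
 \Phi-F_Q=A_1^2(F_{Q_0}-F_Q)+\sum_rU_r(\psi_r-\Delta_rF_Q).
\]
The term indexed by $r$ has $[\,\cdot\,]_r\le C$. It vanishes near $x$ and $y$ if $Q(z,r)=Q$ for all
$z\in\bar B(x;r+d)$. By Lemma~\ref{Lem.Grid}(ii), this condition fails with probability at most
$C(1+|\log(r/d)|)/T$. By \eqref{Eq.Block}, the expected contribution of the sum to the difference of
the $m$-th derivatives at $x$ and $y$ is at most
\[
 \frac{Cd^\alpha}{T}\sum_r\big(1+|\log(r/d)|\big)\,\omega(r/d)\le\frac{Cd^\alpha}{T}.
\]
The term $A_1^2(F_{Q_0}-F_Q)$ vanishes if $d\ge1$. If $d<1$, it is non-zero with probability at most
$C(1+\log(1/d))/T$, and by \eqref{Eq.LP} it contributes at most $Cd$. So its expected contribution is
also at most $Cd^\alpha/T$. Since $\|F_Q\|\le1+1/T$, we conclude that
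\begin{equation}\label{Eq.NormF}
 \|F\|\le1+C/T .
\end{equation}

\noindent{\it Step 3: the error on the samples.} For $x\in E$ the limit
$u(x)=\lim_{r\to0}F_{Q(x,r)}(x)$ exists, by Proposition~\ref{Prp.Tree}(ii). By part (iii) of that
proposition,
\begin{equation}\label{Eq.u}
 |u-f|\le(1+1/T)\,\tau\qquad\text{on }E.
\end{equation}
For dyadic $\rho\le1$, telescoping gives
\[
 A_1^2F_{Q_0}+\sum_{r\ge\rho}U_r\Delta_rF_{Q(x,r)}
 =A_{\rho/2}^2F_{Q(x,\rho)}-\sum_{\substack{Q\ni x,\ Q\ne Q_0\\ R_Q\ge\rho}}A_{R_Q}^2(F_Q-F_{Q^+}).
\]
We evaluate at $x$, let $\rho\to0$ and use \eqref{Eq.LP}. This yields
\begin{equation}\label{Eq.Res}
 u(x)-\Phi(x)=\sum_rg_{r,Q(x,r)}(x),\qquad
 g_{r,Q}=U_r(\Delta_rF_Q-\psi_r)+\mathbf 1_{\{R_Q=r\}}A_r^2(F_Q-F_{Q^+}),
\end{equation}
where the last term is omitted for $Q=Q_0$. If $Q\ne Q_0$, $R_Q=r$ and $x\in E\cap Q$, then
$|F_Q-F_{Q^+}|\le Cr^s$ on $B(x;3r)$, by Proposition~\ref{Prp.Tree}(ii) and \eqref{Eq.Taylor}. It
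follows that, for every cell $Q$ and every $x\in E\cap Q$,
\begin{equation}\label{Eq.gloc}
 |\partial^\beta g_{r,Q}|\le Cr^{s-|\beta|}\quad\text{on }B(x;r),\qquad|\beta|\le m+1 .
\end{equation}

Fix $S\subset E$ with $\#S\le k_0$. Let $\cG$ be the event that $Q(x,|x-y|)=Q(y,|x-y|)$ for all
distinct $x,y\in S$. Let $\mathcal A_r$ be the event that $\bar B(x;r)\not\subset Q(x,r)$ for some
$x\in S$. By Lemma~\ref{Lem.Grid}(ii), each of $\cG^c$ and $\mathcal A_r$ has probability at most
$C/T$. Outside $\mathcal A_r$, both terms of $g_{r,Q(x,r)}(x)$ vanish for every $x\in S$. For the
second term, note that a cube of side $r$ cannot contain a ball of radius $r$.

For each cell $Q$ of the form $Q(x,r)$ with $x\in S$, choose a smooth function $\chi_{r,Q}$ that
equals $1$ on $S\cap Q$, is supported within distance $r/2$ of $S\cap Q$, and satisfies
$|\partial^\beta\chi_{r,Q}|\le Cr^{-|\beta|}$ for $|\beta|\le m+1$. Put
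$g_r=\sum_Q\chi_{r,Q}\,g_{r,Q}$. Then $[g_r]_r\le C$ by \eqref{Eq.gloc}. On $\cG$, points of $S$ in
two different such cells are more than $r$ apart, so $g_r(x)=g_{r,Q(x,r)}(x)$ for $x\in S$. Now let
\[
 \Psi=\sum_r\Ex\big[\mathbf 1_{\cG\cap\mathcal A_r}\,g_r\big]
      +\Ex\big[\mathbf 1_{\cG^c}(F^0-\Phi)\big].
\]
By \eqref{Eq.Sum} we have $\|\Psi\|\le C/T$. By \eqref{Eq.Res} and \eqref{Eq.u},
\[
 |\Ex u-F-\Psi|=\big|\Ex\big[\mathbf 1_{\cG^c}(u-F^0)\big]\big|\le C\tau/T\qquad\text{on }S .
\]
Thus $\|\Ex u-F\|_{E,k_0}\le C/T$. By Proposition~\ref{Prp.Fef}(ii), the function $\Ex u-F$ has a
$C/T$-fit $H$ on $E$. By \eqref{Eq.NormF} and \eqref{Eq.u}, $F+H$ is a $(1+C/T)$-fit of $f$ on
$E$.\hfill\qed

\bigskip
\noindent{\bf Proof of Lemma \ref{Lem.Proj}:}
Write $\Pi=\Pi(x,R)$ and $\Pi'=\Pi(y,R)$. By \eqref{Eq.John}, $|(I-\Pi)w|\le nR$ for
$w\in\Sigma(x)$. By \eqref{Eq.Sigma}, $r_l(y)e_l(y)\in\Sigma(x)+\bar B(0;\sqrt nR)$. Hence
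$|(I-\Pi)e_l(y)|\le CR/r_l(y)$, and summing over the $l$ with $r_l(y)>R$ gives
$|(I-\Pi)\Pi'|\le C\mu(y,R)$. By symmetry and transposition, $|\Pi(I-\Pi')|\le C\mu(x,R)$. Since
$\Pi-\Pi'=\Pi(I-\Pi')-(I-\Pi)\Pi'$, we obtain \eqref{Eq.Proj}.

Next, let $z$ minimise $\mu(\cdot,R)$ on $E\cap Q$. Since $r_l(z)e_l(z)\in\Sigma(z)$, there are
functions $H_l$ that vanish on $E$ and satisfy $DH_l(z)=e_l(z)$ and $\|H_l\|\le1/r_l(z)$. Define
\[
 \Lambda_Q(x)v=\sum_{l:\ r_l(z)>R}\big(v\cdot e_l(z)\big)\,DH_l(x).
\]
For fixed $v$ this is the gradient of a function that vanishes on $E$ and has seminorm at most
$R^{-1}|v|\mu(z,R)\le R^{-1}|v|\mu(x,R)$. This gives (i) and (ii). Finally
$\Lambda_Q(z)=\Pi(z,R)$, so (iii) follows from (ii) and \eqref{Eq.Proj}.\hfill\qed

\bigskip
\noindent{\bf Proof of Theorem \ref{Thm.Up}:}
By Remark~\ref{Rmk.Finite}, part (i) follows from part (ii) with $q=\kappa=1$. So let
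$E\subset[0,1]^n$ be $(q,\kappa)$-spread, with $\|f\|_{E,k(T)}<1$. Constants may now depend on
$\kappa$. We may assume that the affine hull of $E$ is $\R^n$. Otherwise we work in the affine hull
and compose with the orthogonal projection onto it, noting that $L_j$ increases with $j$. Put
$L=L_{n-q+1}$, so that $L\ge1$ and $L^2=L+n-q$. It suffices to prove that $\|f\|_E\le L+C/T$.

We first record that, for each $x\in E$ and with $\delta=\dist(x;E\setminus\{x\})$,
\begin{equation}\label{Eq.Short}
 \text{at least $q$ of the numbers $r_l(x)$ are at most $C\delta$.}
\end{equation}
Indeed, let $V$ be the $q$-dimensional span of the vectors $y_i-x$ in the definition of a spread
set. By \eqref{Eq.Sigma}, $|w\cdot v|\le C\delta$ for all $w\in\Sigma(x)$ and all unit vectors
$v\in V$. If $n-q+1$ semi-axes exceed $\rho$, then the span of their directions contains a unit
vector $v\in V$. Then $\rho v\in\Sigma(x)$, and so $\rho\le C\delta$.

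\medskip
\noindent{\it Step 1: the gradient field.} Take $F_Q$ and $M=1+1/T$ from
Proposition~\ref{Prp.Tree}. For $Q\ne Q_0$ put $v_Q=DF_Q-DF_{Q^+}$, so that $|v_Q|\le CR_Q$ on
$E\cap Q$. All sums over cells below omit the root. For $x\in E$ define
\[
 G^0(x)=DF_{Q_0}(x)+\sum_{Q\ni x}v_Q(x),\qquad
 G(x)=G^0(x)-\sum_{Q\ni x}\Lambda_Q(x)v_Q(x).
\]
Both series converge, since $|\Lambda_Q(x)|\le C$. Let $W(x)=\sum_{i\ge1}\mu(x,R_i)$. By
\eqref{Eq.mu} and Lemma~\ref{Lem.Grid}(i),
\begin{equation}\label{Eq.W}
 W(x)\le4n,\qquad \Ex\,W(x)\le4n/T .
\end{equation}
For all small cells $Q\ni x$, Propositions \ref{Prp.Tree}(iii) and \ref{Prp.Fef}(i) show that
$DF_Q(x)-DF^0(x)\in C\Sigma(x)$. In the limit, $G^0(x)-DF^0(x)\in C\Sigma(x)$. Together with
Lemma~\ref{Lem.Proj}(i), this gives
\begin{equation}\label{Eq.GSigma}
 G(x)-G^0(x)\in C\,W(x)\,\Sigma(x),\qquad G(x)-DF^0(x)\in C\,\Sigma(x).
\end{equation}

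Fix distinct $x,y\in E$ and put $d=|x-y|$. Let $(a,b)$ be the random pair \eqref{Eq.ab} formed from
$f$ and $G$. We claim that
\begin{equation}\label{Eq.Claim}
 \Ex\,\cN(a,b)\le L+C/T .
\end{equation}
The pair $(a,b)$ is an affine function of $G$, and $\cN$ is convex. So \eqref{Eq.Claim} and
Proposition~\ref{Prp.Wells}, applied to $f$ and $\Ex\,G$, will prove the theorem.

\medskip
\noindent{\it Step 2: the common cells.} Let $Q_0\supset Q_1\supset\dots\supset Q_p$ be the cells
containing both $x$ and $y$. Let $R=R_{p+1}$ be the side of the first generation that separates the
two points. For $z\in\{x,y\}$ we write
\begin{equation}\label{Eq.Split}
\begin{split}
 G(z)&=\widetilde G(z)+\sum_{Q\ni z,\ R_Q\le R}\big(I-\Lambda_Q(z)\big)v_Q(z),\\
 \widetilde G(z)&=DF_{Q_p}(z)-\sum_{i=1}^p\Lambda_{Q_i}(z)v_{Q_i}(z).
\end{split}
\end{equation}
In particular $|G(z)-\widetilde G(z)|\le CR$.

Let $(a_i,b_i)$ be the pair \eqref{Eq.ab} formed from $F_{Q_i}$ and $DF_{Q_i}$. Then
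$|b_i|\le\cN(a_i,b_i)\le M$. Put $\Pi_0=0$ and $\Pi_i=\Pi(x,R_i)$ for $i\ge1$. By parts (ii) and
(iii) of Lemma~\ref{Lem.Proj},
\[
 \frac{\Lambda_{Q_i}(x)v_{Q_i}(x)-\Lambda_{Q_i}(y)v_{Q_i}(y)}d
 =\Pi_i(b_i-b_{i-1})+O\big(\mu(x,R_i)\big)\qquad(1\le i\le p).
\]
Summation by parts now gives
\begin{equation}\label{Eq.bstar}
 \frac{\widetilde G(x)-\widetilde G(y)}d=b^*+O(W(x)),\qquad
 b^*=(I-\Pi_p)b_p+\sum_{i=1}^p(\Pi_i-\Pi_{i-1})b_{i-1}.
\end{equation}
The projections $\Pi_i$ increase with $i$. Hence the terms of $b^*$ are mutually orthogonal, and at
most $\rank\Pi_p$ terms of the last sum are non-zero. Therefore
\begin{equation}\label{Eq.Pyth}
 |b^*|^2\le|b_p|^2+M^2\rank\Pi_p .
\end{equation}
If $\rank\Pi_p\le n-q$, then \eqref{Eq.N} gives
\[
 |b^*|^2+2LM|a_p|\le(n-q)M^2+L\big(|b_p|^2+2M|a_p|\big)\le(n-q+L)M^2=(LM)^2,
\]
that is, $\cN(a_p,b^*)\le LM$. If $\rank\Pi_p>n-q$, then $p\ge1$, and by \eqref{Eq.Short} some
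semi-axis satisfies $R_p<r_l(x)\le Cd\le CR_p$. In this case $W(x)\ge\mu(x,R_p)\ge c$, while
$\cN(a_p,b^*)\le C$ by \eqref{Eq.Pyth}. In both cases,
\begin{equation}\label{Eq.Key}
 \cN(a_p,b^*)\le LM+C\,W(x).
\end{equation}

\noindent{\it Step 3: the event $R\le d$.} Let $z\in\{x,y\}$. We sum Proposition~\ref{Prp.Tree}(ii)
over the cells of side at most $R$ that contain $z$, and use part (iii) of that proposition. This
gives
\[
 |f(z)-F_{Q_p}(z)|\le CR^2,\qquad |G^0(z)-DF_{Q_p}(z)|\le CR .
\]
By \eqref{Eq.GSigma} and \eqref{Eq.Sigma}, also $|(G(z)-G^0(z))\cdot(y-x)|\le CW(z)d^2$. Hence
\[
 a=a_p+O\big(R/d+W(x)+W(y)\big).
\]
By \eqref{Eq.Split} and \eqref{Eq.bstar}, $b=b^*+O(R/d+W(x))$. Lemma~\ref{Lem.Grid}(i) gives
$\Ex[\mathbf 1_{\{R\le d\}}R/d]\le2/T$. With \eqref{Eq.W} and \eqref{Eq.Key} we obtain
\begin{equation}\label{Eq.Case1}
 \Ex\big[\mathbf 1_{\{R\le d\}}\,\cN(a,b)\big]\le L+C/T .
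\end{equation}

\noindent{\it Step 4: the event $R>d$.} We compare $G$ with $DF^0$, using \eqref{Eq.GSigma} and
\eqref{Eq.Sigma}. This shows that $|a|\le C$ and that
$G(x)-G(y)\in C\Sigma(x)+\bar B(0;Cd)$. Put $\Pi=\Pi(x,R)$. By \eqref{Eq.John},
\[
 |(I-\Pi)(G(x)-G(y))|\le Cd+CR\,\mu(x,R).
\]
For the other component we use \eqref{Eq.Split}. First,
$|\widetilde G(x)-\widetilde G(y)|\le Cd$ by \eqref{Eq.bstar} and \eqref{Eq.Pyth}. Next,
$\Pi(z,R)(I-\Pi(z,\rho))=0$ for $\rho\le R$, so Lemma~\ref{Lem.Proj}(iii) gives
\[
 \big|\Pi(z,R)\big(G(z)-\widetilde G(z)\big)\big|\le C\sum_{\rho\le R}\rho\,\mu(z,\rho),
 \qquad z\in\{x,y\}.
\]
Here and below $\rho$ and $\rho'$ are dyadic. Write $\bar\mu(\rho)=\mu(x,\rho)+\mu(y,\rho)$. By
\eqref{Eq.Proj}, replacing $\Pi(y,R)$ by $\Pi$ in the last estimate costs at most $CR\,\bar\mu(R)$.
Altogether,
\[
 \cN(a,b)\le C+\frac Cd\sum_{\rho\le R}\rho\,\bar\mu(\rho).
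\]
The right side depends on the grid only through $R$. By Lemma~\ref{Lem.Grid}(i), the probability
that $R=\rho'$ is at most $Cd/(T\rho')$. Therefore, by \eqref{Eq.mu},
\[
 \Ex\big[\mathbf 1_{\{R>d\}}\,\cN(a,b)\big]
 \le\frac CT\sum_{\rho'>d}\Big(\frac d{\rho'}+\sum_{\rho\le\rho'}\frac\rho{\rho'}\,\bar\mu(\rho)\Big)
 \le\frac CT\Big(1+\sum_\rho\bar\mu(\rho)\Big)\le\frac CT .
\]
Together with \eqref{Eq.Case1}, this proves \eqref{Eq.Claim}.\hfill\qed

\bigskip
\noindent{\bf Proof of Theorem \ref{Thm.Low}:}
Let $e_1,\dots,e_n$ be the standard basis. Let $N>16k^2$ be an integer, and put
$Z=\{0,1,\dots,N^{n-1}\}$. For $t\in Z$ let $u(t)=1/4$ if $t$ is odd, and $u(t)=0$ otherwise. Call
$(t,j)\in Z\times\{1,\dots,n\}$ \emph{marked} if $N^{j-1}$ divides $t$. For a marked pair put
\[
 p(t,j)=\begin{cases}N^{j-1}&\text{if $j\ge2$ and $t/N^{j-1}$ is odd},\\
                     0&\text{otherwise}.\end{cases}
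\]
For $0<\eta<1/2$, let $K$ consist of the points $te_1$ with $t\in Z$ and the points $te_1+\eta e_j$
with $(t,j)$ marked. We say that these points lie \emph{over} $t$. Define
\[
 f(te_1)=u(t),\qquad f(te_1+\eta e_j)=u(t)+\eta\,p(t,j).
\]

\noindent{\it The whole set.} Let $F$ interpolate $f$, and put $L=\|F\|$. Then
$|\partial_jF(te_1)-p(t,j)|\le L\eta/2$ for all marked pairs. Consider the quantities \eqref{Eq.ab}
for $F$ at consecutive points $te_1$ and $(t+1)e_1$. Each such pair of points has
$|a|\ge\frac12-L\eta$. For $j\ge2$, the derivative $\partial_jF$ changes by at least
$N^{j-1}-L\eta$ between consecutive multiples of $N^{j-1}$. So the mean of $|b\cdot e_j|$ over all
consecutive pairs is at least $1-L\eta$.

Suppose that $L\eta\le1/2$. By the Cauchy--Schwarz inequality, some consecutive pair has
$|b|^2\ge(n-1)(1-L\eta)^2$. Proposition~\ref{Prp.Wells} then gives
\[
 L\ge(1-2L\eta)\Big(\tfrac12+\sqrt{\tfrac14+n-1}\Big)=(1-2L\eta)L_n .
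\]
This inequality is trivial if $L\eta>1/2$. Hence $\|f\|_K\ge L_n/(1+2\eta L_n)$.

\medskip
\noindent{\it The small subsets.} Let $S\subset Z$ with $\#S\le k$. Let $Z_1\subset\R$ be the closed
$\sqrt N$-neighbourhood of $S$, and for $j\ge2$ let $Z_j$ be its closed $N^{j-1}$-neighbourhood.
These sets increase with $j$. For $j\ge2$, the measure of $Z_{j-1}$ is at most $2kN^{j-1}/\sqrt N$.

For $2\le j\le n$ we define a piecewise affine function $g_j$ on $\R$. It equals $N^{j-1}$ at those
odd multiples of $N^{j-1}$ that belong to $S$, and it equals $0$ at all other multiples of
$N^{j-1}$. Between two consecutive multiples, its slope is zero on $Z_{j-1}$ and has one constant
value elsewhere. Then $g_j(t)=p(t,j)$ whenever $t\in S$ and $(t,j)$ is marked. Moreover $g_j'$
vanishes almost everywhere outside $Z_j\setminus Z_{j-1}$, and
\[
 |g_j'|\le\ell:=(1-2k/\sqrt N)^{-1}.
\]
The sets $Z_j\setminus Z_{j-1}$ are disjoint. So $G=(0,g_2,\dots,g_n):\R\to\R^n$ is
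$\ell$-Lipschitz, and it is constant on each component of $Z_1$.

Assign the gradient $G(t)$ to every point of $K$ over $t\in S$. All points over the same $t$ then
carry the jets of one affine function, so $\cN(a,b)=0$ for any two of them. Now let $t\ne t'$ belong
to $S$. At the points $te_1$ and $t'e_1$ we have $|a|\le1/(2|t-t'|^2)$. If $|t-t'|\le\sqrt N$, then
$b=0$ and $\cN(a,b)=2|a|\le1$. Otherwise $\cN(a,b)\le2|a|+|b|\le1/N+\ell$. For any other points over
$t$ and $t'$, the pair $(a,b)$ tends to the pair at $te_1,t'e_1$ as $\eta\to0$.

There are finitely many sets $S$, and any $k$ points of $K$ lie over one of them. So
Proposition~\ref{Prp.Wells} gives $\limsup_{\eta\to0}\|f\|_{K,k}\le\ell+1/N$. To finish, choose $N$
large and then $\eta$ small.\hfill\qed

\bigskip
\noindent{\bf Proof of Corollary \ref{Cor.CC}:}
By Theorem~\ref{Thm.Up}(i) and Remark~\ref{Rmk.Finite}, there is an interpolant $F$ with
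$\|F\|\le2\lambda$. Apply Proposition~\ref{Prp.Wells} with $G=DF|_K$. The last assertion follows
from Theorem~\ref{Thm.Low}.\hfill\qed

\end{document}
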